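\documentclass[pre,aps]{revtex4}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\asat}{\alpha_{\rm sat}}
\newcommand{\anae}{\alpha_{\rm nae}}

\begin{document}

\title{Bicoloring random hypergraphs above the dynamical threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a random 3-uniform hypergraph with $N$ vertices and
$\alpha N$ hyperedges is bicolorable with high probability for
$\alpha\le1.975$, and is not for $\alpha\ge2.134$. The best published
lower bound was $3/2$. The cavity method places the transition at
$2.105$ and the onset of the hard colorable phase at $1.915$. The
bounds follow from a comparison, valid for every uniformity $k\ge3$,
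with random $k$-SAT, whose threshold has recently been determined.
The main step is an inequality that holds for any number of steps of
replica symmetry breaking: for $k=3$, a hyperedge never costs more
free energy than $2.16$ clauses.
\end{abstract}

\maketitle

\section{Introduction}

A $k$-uniform hypergraph is bicolorable if its vertices can be given
two colors so that no hyperedge is monochromatic. For $k\ge3$ this is
an $NP$-complete property. Writing the colors as spins
$\sigma_i=\pm1$, the perfect colorings of a hypergraph $\mathcal G$
are the zeros of the Hamiltonian
\begin{equation}\label{ham}
\mathcal H(\sigma)=\sum_{e\in\mathcal G}
\mathbf 1[\sigma\text{ is constant on }e]\;.
\end{equation}
In the random problem $\mathcal G$ has $N$ vertices and
$\lfloor\alpha N\rfloor$ hyperedges, which are independent uniform
$k$-subsets. Giving a random sign to each occurrence of a vertex
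yields the signed version, random NAE-$k$-SAT.

Castellani, Napolano, Ricci-Tersenghi and Zecchina \cite{CNRZ} studied
the case $k=3$ with the cavity method and one step of replica symmetry
breaking (1RSB). They found a dynamical transition at
$\alpha_d\simeq1.915$, where the survey equations acquire a non-trivial
solution, and a SAT/UNSAT transition at $\alpha_c\simeq2.105$. The
interval between the two is their HARD-SAT phase, in which colorings
should exist but be difficult to find. These predictions are not
rigorous.

Zakharov \cite{Zakharov} has recently proved that the SAT/UNSAT
transition has a limiting location for each $k\ge3$. We call it
$\alpha_c(k)$ for bicoloring and $\anae(k)$ for the signed version.
The instance is solvable with high probability (w.h.p.) below this
point and unsolvable w.h.p.\ above it. He also showed that
$\alpha_c(k)\le\anae(k)$. For large $k$ the location is known
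accurately \cite{AM,CZ,CP12}.

For $k=3$, the bounds available are much weaker than the predictions.
The lower bounds quoted in Ref.~\cite{Zakharov} are still
$\alpha_c\ge3/2$, from the second moment \cite{AM}, and
$\anae\ge1.514$, from a greedy algorithm \cite{ACIM}. The latter paper
also gives $\anae\le2.215$. Spatial coupling \cite{AHMU} gives the
lower bound $3.67$ for approximate satisfiability in 3-SAT, and its
authors report that it applies to NAE-SAT as well. Heuristically it
should give about half that value, $1.84$. All these lower bounds stop
short of $\alpha_d$.

In this work we prove $1.975<\alpha_c(3)<2.134$. In particular,
colorings do exist in the first part of the HARD-SAT interval. We
neither count nor construct them. Instead we turn the clauses of a
random $k$-SAT formula gradually into hyperedges, and show that at a
suitable exchange rate the Mézard--Parisi free energy does not
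decrease.

\section{Bounds on the SAT/UNSAT transition}

Let $\asat(k)$ be the threshold of random $k$-SAT, and put
\begin{equation}\label{kappa}
\kappa=\frac{2}{2^{k+2}-7}\;.
\end{equation}

\begin{theorem}\label{main}
For every $k\ge3$,
\begin{equation}\label{bounds}
\frac{\asat(k)}{2(1+\kappa)}\le\alpha_c(k)\le\anae(k)
\le\frac{\asat(k)}{2}\;.
\end{equation}
\end{theorem}

The new content is the first inequality. The second is Zakharov's, and
the third is a short interpolation given below.

Achlioptas and Vorobyev \cite[Theorems 1.1 and 1.2]{AV} have proved,
with computer assistance, that $\asat(k)$ equals the survey
propagation prediction for every $k\ge3$, and that
$\asat(3)=4.26678429\ldots$\,. For $k=3$ we have $2(1+\kappa)=54/25$,
so Theorem~\ref{main} gives
\begin{equation}\label{numbers}
1.975<\alpha_c(3)\le\anae(3)<2.134\;.
\end{equation}
Table~\ref{tab} shows other small values of $k$.

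\begin{table}[h]
\begin{tabular}{c|c|c|c|c}
$k$ & $\asat(k)$ & second moment \cite{AM} &
new lower bound & $\asat(k)/2$\\ \hline
3 & 4.26678 & 1.5 & 1.975 & 2.134\\
4 & 9.931 & 4.083 & 4.79 & 4.97\\
5 & 21.117 & 9.973 & 10.38 & 10.56\\
7 & 87.79 & 43.432 & 43.7 & 43.9
\end{tabular}
\caption{Bounds on $\alpha_c(k)$. For $k\ge4$ the values of $\asat(k)$
are the numerical ones of Ref.~\cite{MMZ}, and the last two columns
inherit their accuracy.}
\label{tab}
\end{table}

The lower bound is asymptotically exact. Inserting
$\asat(k)=2^k\log2-(1+\log2)/2+o_k(1)$ \cite{CP16}, it becomes
$2^{k-1}\log2-\frac12\log2-\frac14+o_k(1)$, which is the expansion of
$\anae(k)$ proved in Ref.~\cite{CP12}.

\begin{proof}[Proof of the upper bound]
We interpolate as in Refs.~\cite{BGT,Zakharov}. Take Poisson numbers
of signed hyperedges and of $k$-SAT clauses, with means $s\alpha N$
and $2(1-s)\alpha N$, and with all literals independent and uniform.
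In a satisfiable instance, let $q$ be the fraction of the $2N$
literals that are false in every solution. The same fraction are true
in every solution. A new clause destroys all solutions with
probability $q^k$, and a new signed hyperedge does so with probability
at least $2q^k$. Hence the probability of satisfiability is
non-increasing in $s$.

The constraints with a repeated variable are independent of the
others, are absent with probability bounded away from zero, and can
only hurt. So if $2\alpha>\asat$, random NAE-$k$-SAT at density
$\alpha$ is w.h.p.\ unsatisfiable.
\end{proof}

The lower bound takes the rest of the paper.
Section~\ref{s:functional} defines a cavity functional for a mixture
of clauses and hyperedges. Section~\ref{s:cost} compares the costs of
the two constraints. Section~\ref{s:self} deduces that the
ground-state energy density vanishes, and Section~\ref{s:exact}
removes the last violated hyperedges.

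\section{The hierarchical cavity functional}\label{s:functional}

Until the end of Section~\ref{s:self} we fix $\alpha>0$ and an inverse
temperature $0<\beta<\infty$, and write $b=1-e^{-\beta}$.

\subsection{Trial order parameters}

A \emph{trial} consists of an integer $r\ge1$, parameters
$0<\zeta_0<\dots<\zeta_{r-1}<1$, and a measurable function
$h:[0,1]^{r+1}\to[0,1]$. Consider the rooted tree of depth $r$ with
leaves $\gamma\in\mathbb N^r$. Let $(v_\gamma)$ be the Ruelle cascade
with these parameters, and write
$\langle f\rangle=\sum_\gamma v_\gamma f_\gamma$.

A \emph{site} of the trial is an array $(x_\gamma)$ obtained as
follows. Attach independent uniform variables to all nodes of the
tree, including the root, and let $x_\gamma$ be $h$ evaluated on the
path from the root to $\gamma$. One should think of $x_\gamma$ as the
probability that a spin is $+1$ in the state $\gamma$. We use the same
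letter for a trial and for its sites. Different sites are always
independent of each other and of the cascade.

Let $X_\gamma$ be a bounded function of the path variables of finitely
many sites, and let $\cF_\ell$ be generated by these variables down to
depth $\ell$ along one path. The basic property of the cascade
\cite[Theorem 2.9]{book} is
\begin{equation}\label{rec}
\E\log\langle e^X\rangle=\E X_0\;,\qquad X_r=X\;,\qquad
X_\ell=\frac1{\zeta_\ell}\log
\E\big[e^{\zeta_\ell X_{\ell+1}}\,\big|\,\cF_\ell\big]\;.
\end{equation}
A Poisson number of sites is handled by including that number in
$\cF_0$. If $X$ and $X'$ involve disjoint sets of sites, then
(\ref{rec}) gives
\begin{equation}\label{add}
\E\log\langle e^{X+X'}\rangle
=\E\log\langle e^X\rangle+\E\log\langle e^{X'}\rangle\;.
\end{equation}

\subsection{A mixture of clauses and hyperedges}

A hyperedge is the conjunction of the clauses ``not all $+$'' and
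``not all $-$'' on the same vertices. We therefore use three types of
factor, $t\in\{+,-,e\}$:
\begin{equation}
\psi_+=1-b\prod_{i=1}^kx_i\;,\qquad
\psi_-=1-b\prod_{i=1}^k(1-x_i)\;,\qquad
\psi_e=\psi_++\psi_--1\;.
\end{equation}
Each is affine in every argument and takes values in
$[e^{-\beta},1]$. For trials $x^1,\dots,x^k$ with the same cascade,
take one independent site from each and put
\begin{equation}
D_t(x^1,\dots,x^k)=\E\log\langle\psi_t(x^1,\dots,x^k)\rangle\;,
\qquad D_t(x)=D_t(x,\dots,x)\;.
\end{equation}
Thus $-D_t(x)\in[0,\beta]$ is the free-energy cost of one factor.

For $0\le s\le1$, give the three types the densities
\begin{equation}
\alpha_e=s\alpha\;,\qquad\alpha_+=\alpha_-=(1-s)(1+\kappa)\alpha\;.
\end{equation}
A cavity spin receives $\pi_t$ factors of type $t$, where the $\pi_t$
are independent Poisson variables of mean $k\alpha_t$. Its partition
function is
\begin{equation}
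Z=Z(0)+Z(1)\;,\qquad Z(\xi)=\prod_t\prod_{a\le\pi_t}
\psi_t(\xi,x^{t,a,1},\dots,x^{t,a,k-1})\;,
\end{equation}
where all the inputs are independent sites of $x$. The
Mézard--Parisi functional \cite{MP} and its infimum over all trials
are
\begin{equation}\label{func}
\cP_s(x)=\E\log\langle Z\rangle-(k-1)\sum_t\alpha_tD_t(x)\;,
\qquad P(s)=\inf_x\cP_s(x)\;.
\end{equation}
The infimum is finite, since $\cP_s\ge-\beta k\sum_t\alpha_t$.

We use the following theorem of Panchenko
\cite[Theorem 2.1]{PanMP}. Consider a diluted Ising model with a
Poisson number of $k$-spin interactions on independent uniform
indices. If the interaction is bounded and invariant under
permutations of its inputs, the lower limit of the free energy is at
least the infimum of the Mézard--Parisi functional. For the
Hamiltonian (\ref{ham}) with a Poisson number of hyperedges of mean
$\alpha N$, this reads
\begin{equation}\label{pan}
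\liminf_{N\to\infty}\frac1N\E\log\sum_\sigma
e^{-\beta\mathcal H(\sigma)}\ge P(1)\;.
\end{equation}
His trials do not depend on the root variable. Allowing such a
dependence can only lower $P(1)$.

\subsection{The $k$-SAT end of the mixture}

At $s=0$ there are only monotone clauses, of total density
$\alpha'=2(1+\kappa)\alpha$.

\begin{lemma}\label{satend}
If $\alpha'<\asat(k)$, then $P(0)\ge0$.
\end{lemma}

The proof combines the Franz--Leone interpolation \cite{FL,PT} with
the one-variable product argument used in Ref.~\cite{polar} to compare
monotone and ordinary formulas.

\begin{proof}
For a trial $y$ let
$A^y=\prod_{a\le\pi}(1-b\,y^{a,1}\cdots y^{a,k-1})$, with $\pi$
Poisson of mean $k\alpha'/2$. A tilde denotes an independent copy. Put
\[
Q(y)=\E\log\langle A^y+\tilde A^y\rangle-(k-1)\alpha'D_+(y)\;.
\]
At $s=0$ we have $Z=A^x+\tilde A^{1-x}$, and $D_-(x)=D_+(1-x)$. Let
$p(\lambda)$ and $\bar p(\lambda)$ be the Laplace transforms of
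$\langle A^x\rangle$ and $\langle A^{1-x}\rangle$, conditional on the
cascade. From
$\log z=\int_0^\infty(e^{-\lambda}-e^{-\lambda z})\,d\lambda/\lambda$
we obtain
\[
2\cP_0(x)-Q(x)-Q(1-x)
=\E\int_0^\infty\big(p(\lambda)-\bar p(\lambda)\big)^2\,
\frac{d\lambda}{\lambda}\ge0\;.
\]
It remains to show that $Q(y)\ge0$ for every trial $y$.

For $0\le\theta\le1$, consider $n$ spins with a Poisson number, of
mean $\theta\alpha'n$, of soft $k$-SAT clauses. Each clause has
independent uniform literals and weight $e^{-\beta}$ when violated.
Attach also to each of the $2n$ literals a Poisson number, of mean
$(1-\theta)k\alpha'/2$, of factors
\[
1-b\,\mathbf 1[\text{the literal is false}]\;
y^1_\gamma\cdots y^{k-1}_\gamma\;.
\]
Let $n\Phi(\theta)$ be the expected logarithm of the partition
function, summed over spins and over $\gamma$ with weights $v_\gamma$.

For $j$ replicas of this system, let $q_j$ be the fraction of literals
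false in all of them, and let
$Y_j=\E\,y_{\gamma_1}\cdots y_{\gamma_j}$, the average being over the
site. Differentiating the Poisson means and expanding the logarithms,
\[
\Phi'(\theta)=-\alpha'\sum_{j\ge1}\frac{b^j}{j}\,
\E\big\langle q_j^k-kq_jY_j^{k-1}\big\rangle_\theta
\le(k-1)\alpha'\sum_{j\ge1}\frac{b^j}{j}\,
\E\big\langle Y_j^k\big\rangle_\theta
=-(k-1)\alpha'D_+(y)\;.
\]
The inequality is the convexity of $q\mapsto q^k$ on $[0,\infty)$, and
the last equality follows from (\ref{add}). Again by (\ref{add}),
$\Phi(0)=\E\log\langle A^y+\tilde A^y\rangle$. Hence
$Q(y)\ge\Phi(1)$.

Finally, $\Phi(1)$ is the free energy of random $k$-SAT at density
$\alpha'<\asat$. The formula is w.h.p.\ satisfiable after removing the
clauses with a repeated variable, whose mean number is $O(1)$. The log
partition function is always at least $-\beta$ times the number of
clauses. Therefore $\liminf_n\Phi(1)\ge0$.
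\end{proof}

\section{The cost of a hyperedge}\label{s:cost}

The central inequality says that a hyperedge costs little more than
its two clauses would cost on independent vertices.

\begin{proposition}\label{cost}
For every trial $x$ and every $\beta$,
\begin{equation}\label{costineq}
D_e(x)\ge(1+\kappa)\big[D_+(x)+D_-(x)\big]\;.
\end{equation}
\end{proposition}

The constant is nearly optimal. The trial $x\equiv1/2$, with
$\beta\to\infty$, shows that $2(1+\kappa)$ cannot be replaced by
anything smaller than $\log(1-2^{1-k})/\log(1-2^{-k})$. For $k=3$
these numbers are $2.16$ and $2.154\ldots$\,.

Inequality (\ref{costineq}) is not itself preserved by the recursion
(\ref{rec}), because the costs of the two clauses may be
anticorrelated. We carry a stronger statement through the recursion,
which also records the conditional probabilities that the two clauses
are violated.

\subsection{A log-convex function}

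Put $R=2^k-2$. Then $\kappa=2/(4R+1)\le2/25$ and
$2\kappa R=1-\kappa/2$. For $0\le U\le u$ define
\begin{equation}
\varphi(u,U)=(1+\kappa)U-\kappa\,\frac{U^2}{u}\;,\qquad
\varphi(0,0)=0\;.
\end{equation}
This function is jointly concave, increasing in $U$, and satisfies
$\varphi(u,u)=u$.

\begin{lemma}\label{logconvex}
Let $u,w,f,\bar f\ge0$, with $u+w<1$ and
\begin{equation}\label{cone}
1-u-w\ge R\sqrt{uw}\;.
\end{equation}
Suppose that $1-e^{-\zeta_*f}\le u$ and $1-e^{-\zeta_*\bar f}\le w$.
Then
\[
F(\zeta)=1-\varphi(u,1-e^{-\zeta f})-\varphi(w,1-e^{-\zeta\bar f})
\]
is positive and log-convex on $[0,\zeta_*]$.
\end{lemma}

\begin{proof}
Positivity follows from $F\ge1-u-w$. We may assume $u\ge w>0$: if $u$
or $w$ vanishes, so does the corresponding $f$ or $\bar f$, and a
small positive value can be used instead. Write $c=1+\kappa$.

\emph{Reduction to an algebraic inequality.}
Let $U=1-e^{-\zeta f}$, $z=1-U$ and
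$g=\partial_U\varphi=c-2\kappa U/u>0$. The term $-\varphi(u,U)$
contributes $-fzg$ to $F'$ and $f^2z(g+2\kappa z/u)$ to $F''$. The
same holds for the other term, with $W=1-e^{-\zeta\bar f}$. By the
Cauchy--Schwarz inequality, $F'^2\le FF''$ follows from
\begin{equation}\label{chi}
\chi(u,U)+\chi(w,W)\le1\;,\qquad
\chi(u,U)=\varphi(u,U)+\frac{uzg^2}{ug+2\kappa z}\;.
\end{equation}

\emph{Maximization over $U$.}
The quantity $B=2\kappa z-ug=2\kappa-cu$ does not depend on $U$. Since
$4\kappa\varphi=u(c^2-g^2)$,
\[
\chi(u,U)=\frac{u}{4\kappa}\Big[c^2+\frac{Bg^2}{B+2ug}\Big]\;.
\]
The ratio $g^2/(B+2ug)$ increases with $g$, because
$B+ug=2\kappa z>0$. So $\chi$ is largest at $U=0$ if
$u\le2\kappa/c$, and at $U=u$ otherwise. The two values are given by
\[
\chi(u,0)=\frac{c^2u}{cu+2\kappa}\;,\qquad
1-\chi(u,u)=\frac{\kappa(1-u)(2-cu)}{2\kappa+(1-3\kappa)u}\;.
\]
By (\ref{cone}), $w\le1/(R+2)<2\kappa/c$, so
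$\chi(w,W)\le\chi(w,0)$. Clearing denominators, the two cases $U=0$
and $U=u$ of (\ref{chi}) become
\begin{align}
2\kappa^2\,[2-c(u+w)]&\ge c^2(1+2\kappa)\,uw\;,\label{caseA}\\
2\kappa^2(1-u)\,[2-c(u+w)]&\ge c^2(1-\kappa u)\,uw\;.\label{caseB}
\end{align}

\emph{Verification.}
Put $\rho=\sqrt{u/w}$, $\omega=\rho+1/\rho\ge2$ and
$m=2\kappa R=1-\kappa/2$. Condition (\ref{cone}) gives
\[
\frac1{\sqrt{uw}}\ge R+\omega\;,\qquad
\frac{1-u}{\sqrt{uw}}\ge R+\frac1\rho\;,\qquad
\frac{2-c(u+w)}{\sqrt{uw}}\ge2R+(1-\kappa)\omega\;.
\]
The left side of (\ref{caseA}), divided by $uw$, is thus at least
\begin{align*}
(m+2\kappa\omega)\big(m+\kappa(1-\kappa)\omega\big)
&\ge(1+\tfrac72\kappa)(1+\tfrac32\kappa-2\kappa^2)\\
&=c^2(1+2\kappa)+\kappa(1-\tfrac74\kappa-9\kappa^2)
\;>\;c^2(1+2\kappa)\;.
\end{align*}
The left side of (\ref{caseB}), divided by $uw$, is at least
\begin{align*}
\Big(m+\frac{2\kappa}{\rho}\Big)\big(m+\kappa(1-\kappa)\omega\big)
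&=m^2+m\kappa\Big[(1-\kappa)\rho+\frac{3-\kappa}{\rho}\Big]
+2\kappa^2(1-\kappa)\frac{\omega}{\rho}\\
&\ge m^2+2m\kappa\sqrt{(1-\kappa)(3-\kappa)}+2\kappa^2(1-\kappa)\;.
\end{align*}
For $\kappa\le2/25$ we have
$2m\sqrt{(1-\kappa)(3-\kappa)}\ge1.92\sqrt{0.92\times2.92}>3$. The
last line is then at least
$1+2\kappa+(\frac94-2\kappa)\kappa^2\ge c^2$, which proves
(\ref{caseB}).
\end{proof}

\subsection{Induction over the levels}

\begin{proof}[Proof of Proposition~\ref{cost}]
Take $k$ independent sites $x^1,\dots,x^k$ of the trial. Apply
(\ref{rec}) to $X=\log\psi_t$ and write $f^t_\ell=-X_\ell\ge0$, so
that $D_t(x)=-\E f_0^t$. Let
\[
u_\ell=\E[1-\psi_+\,|\,\cF_\ell]\;,\qquad
w_\ell=\E[1-\psi_-\,|\,\cF_\ell]\;.
\]
Since the sites are independent, $u_\ell=b\prod_ip_i$ and
$w_\ell=b\prod_i(1-p_i)$, where $p_i=\E[x^i|\cF_\ell]$. Expand
$1=\prod_i\big(p_i+(1-p_i)\big)$. The $R$ mixed terms form
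complementary pairs, and each pair sums to at least
$2\sqrt{\prod_ip_i(1-p_i)}$. Hence $(u_\ell,w_\ell)$ satisfies
(\ref{cone}) at every level, and $u_\ell+w_\ell\le b<1$.

Set $\zeta_r=1$. We claim that, for $0\le\ell\le r$ and
$0\le\zeta\le\zeta_\ell$,
\begin{equation}\label{dom}
1-e^{-\zeta f_\ell^+}\le u_\ell\;,\qquad
1-e^{-\zeta f_\ell^-}\le w_\ell\;,
\end{equation}
and
\begin{equation}\label{inv}
e^{-\zeta f^e_\ell}\ge F_\ell(\zeta):=
1-\varphi(u_\ell,1-e^{-\zeta f^+_\ell})
-\varphi(w_\ell,1-e^{-\zeta f^-_\ell})\;.
\end{equation}
At $\ell=r$ and $\zeta=1$ all three are equalities, because
$\varphi(u,u)=u$. Two steps propagate them.

First, if they hold at level $\ell$ for $\zeta=\zeta_\ell$, they hold
there for all smaller $\zeta$. For (\ref{dom}) this is clear. For
(\ref{inv}), Lemma~\ref{logconvex} and $F_\ell(0)=1$ give
\[
F_\ell(\zeta)\le F_\ell(\zeta_\ell)^{\zeta/\zeta_\ell}
\le e^{-\zeta f^e_\ell}\;.
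\]

Second, if they hold at level $\ell+1$ for $\zeta=\zeta_\ell$, they
hold at level $\ell$ for the same $\zeta$. Indeed $u_\ell$, $w_\ell$
and the three numbers $e^{-\zeta_\ell f^t_\ell}$ are the conditional
expectations, given $\cF_\ell$, of their counterparts at level
$\ell+1$. The inequalities (\ref{dom}) are linear in these quantities.
The right side of (\ref{inv}) is convex in them, so Jensen's
inequality applies.

This proves the claim. At $\ell=0$ both sides of (\ref{inv}) equal $1$
for $\zeta=0$. Comparing their derivatives there gives
$f_0^e\le(1+\kappa)(f_0^++f_0^-)$, and taking expectations gives
(\ref{costineq}).
\end{proof}

\section{Self-consistency and the energy density}\label{s:self}

Proposition~\ref{cost} cannot be inserted directly into (\ref{func}),
where the $D_t$ appear with a negative sign. However, for a nearly
optimal trial the derivative of the whole functional with respect to
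$\alpha_t$ is close to $D_t$. This follows from an approximate
self-consistency equation.

\subsection{The cavity update}

Fix $s$ and a trial $x$, and let $\hat y=Z(1)/Z$ be the marginal of
the cavity spin. Apply (\ref{rec}) to $X=\log Z$. Tilt the conditional
law of the variables at depth $\ell+1$, given $\cF_\ell$, by the
density $e^{\zeta_\ell(X_{\ell+1}-X_\ell)}$. The tilted kernels can be
realized as functions of independent uniform variables. Under them
$\hat y$ therefore defines a new trial $y$ with the same cascade.

Let $G$ be a bounded function of $\hat y$ and of further independent
sites. The differences $(X+G)_\ell-X_\ell$ obey the recursion
(\ref{rec}) for $G$ under the tilted kernels. Since $\psi_t$ is affine
in its first argument, attaching one more factor to the cavity spin
multiplies $Z$ by $\psi_t(\hat y,\dots)$. Its mean effect is thus
\begin{equation}\label{addone}
\E\log\big\langle Z\,\psi_t(\hat y,x^2,\dots,x^k)\big\rangle
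-\E\log\langle Z\rangle=D_t(y,x^2,\dots,x^k)\;,
\end{equation}
for any trials $x^2,\dots,x^k$ with this cascade.

We also need the expansion of $D_t$ in replicas. For leaves
$\gamma_1,\dots,\gamma_j$ and a string $\tau\in\{+,-\}^j$, put
$\bar x=\E\prod_lx_{\gamma_l}^{\tau_l}$, where $x^+=x$ and $x^-=1-x$.
Expanding the logarithm,
\begin{equation}\label{expand}
D_t(x^1,\dots,x^k)=-\int\bar x^1\cdots\bar x^k\,d\nu_t\;,\qquad
\int f\,d\nu_t=\sum_{j\ge1}\frac{b^j}{j}\sum_\tau
\E\sum_{\gamma_1,\dots,\gamma_j}v_{\gamma_1}\cdots v_{\gamma_j}\,f\;.
\end{equation}
Here $\tau$ runs over all strings when $t=e$, and is the constant
string $(t,\dots,t)$ when $t=\pm$. In each case $\nu_t$ is a positive
measure.

\subsection{Monotonicity along the mixture}

\begin{lemma}\label{monotone}
$P(1)\ge P(0)$.
\end{lemma}

\begin{proof}
Fix $0<s<1$, a trial $x$, and its update $y$. Let $x_\epsilon$ be the
trial whose root variable selects a site of $y$ with probability
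$\epsilon$, and a site of $x$ otherwise.

The first term of $\cP_s(x_\epsilon)$ is the mean of a function of
finitely many independent Poisson counts. These count the factors of
each type with each assignment of the labels $x,y$ to their inputs.
One extra factor changes this function by at most $\beta$. The second
term is a polynomial in $s$ and $\epsilon$ with bounded coefficients.
So the first and second derivatives in $s$ and $\epsilon$ are bounded
by a constant $K$ depending only on $k,\alpha,\beta$.

By (\ref{addone}) and (\ref{expand}),
\begin{align}
\frac{\partial\cP_s(x)}{\partial s}
&=\sum_t\frac{d\alpha_t}{ds}
\big[kD_t(y,x,\dots,x)-(k-1)D_t(x)\big]\;,\label{ds}\\
\frac{\partial\cP_s(x_\epsilon)}{\partial\epsilon}\Big|_{\epsilon=0}
&=k(k-1)\sum_t\alpha_t
\big[D_t(y,y,x,\dots,x)-2D_t(y,x,\dots,x)+D_t(x)\big]\nonumber\\
&=-k(k-1)\sum_t\alpha_tJ_t\;,\qquad
J_t=\int\bar x^{\,k-2}(\bar y-\bar x)^2\,d\nu_t\ge0\;.\label{deps}
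\end{align}

Choose $x$ with $\cP_s(x)\le P(s)+\eta$, where $0<\eta<1$. Since
$\cP_s(x_\epsilon)\ge P(s)$, taking $\epsilon=\sqrt\eta$ gives
$\sum_t\alpha_tJ_t\le(1+K)\sqrt\eta$. All three densities are
positive, so each $J_t$ tends to zero with $\eta$. By Cauchy--Schwarz,
\[
|D_t(y,x,\dots,x)-D_t(x)|
\le\Big(J_t\int\bar x^{\,k}\,d\nu_t\Big)^{1/2}
\le\sqrt{\beta J_t}\;.
\]
As $\eta\to0$, Eq.~(\ref{ds}) and Proposition~\ref{cost} therefore
give
\[
\frac{\partial\cP_s(x)}{\partial s}
=\alpha\big[D_e(x)-(1+\kappa)(D_+(x)+D_-(x))\big]+o(1)\ge-o(1)\;.
\]
For $0<\delta\le s$ it follows that
$P(s-\delta)\le\cP_{s-\delta}(x)\le P(s)+o(1)+K\delta^2$. Letting
$\eta\to0$,
\[
P(s-\delta)\le P(s)+K\delta^2\;.
\]
Summing over finer and finer partitions of $[0,s]$ yields
$P(0)\le P(s)$. The function $P$ is Lipschitz, so we may let $s\to1$.
\end{proof}

\subsection{Ground-state energy}

Suppose that $2(1+\kappa)\alpha<\asat(k)$. By (\ref{pan}) and
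Lemmas~\ref{satend} and \ref{monotone}, the lower limit of the free
energy of bicoloring is non-negative for every $\beta$. Since
$\log\sum_\sigma e^{-\beta\mathcal H}\le N\log2-\beta\min\mathcal H$,
we get $\limsup_N\E\min\mathcal H/N\le(\log2)/\beta$ for every
$\beta$. Hence
\begin{equation}\label{zero}
\E\min_\sigma\mathcal H(\sigma)=o(N)\;.
\end{equation}
Adding or deleting a hyperedge changes the minimum by at most one. So
(\ref{zero}) also holds for hyperedges with distinct vertices, whose
number is Poisson with mean $\alpha N+O(1)$.

\section{From zero energy density to perfect colorings}\label{s:exact}

The following statement completes the proof of Theorem~\ref{main}.

\begin{proposition}\label{exact}
If (\ref{zero}) holds at density $\alpha$, the random hypergraph is
w.h.p.\ bicolorable at every smaller density.
\end{proposition}

For $k$-SAT this is proved by a deletion argument
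\cite{OpenAI,PanSAT,AV}, which builds on Carenini's replacement of
short clauses by long ones \cite{Carenini}. We follow that strategy,
using the classes of rigidly tied vertices of Ref.~\cite{Zakharov}.
The $k$-SAT argument splits the clauses at a variable into two
independent groups according to their sign. A hypergraph has no such
splitting, and Lemma~\ref{vertex} uses the spin-flip symmetry instead.

\subsection{Lifetime of a family of partial colorings}

A \emph{partial coloring} of $n\ge4k^2$ vertices is an element of
$\{+,-,*\}^n$. It \emph{respects} a hyperedge unless all vertices of
the hyperedge are $+$, or all are $-$. Let $S$ be any family of partial
colorings, and let uniform hyperedges arrive at Poisson rate one. Let
$S_t$ consist of the members that respect all arrivals up to time $t$.
The discounted lifetime of $S$ is
\begin{equation}
L(S)=\int_0^\infty e^{-t/n}\,\Prob(S_t\ne\emptyset)\,dt\le n\;.
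\end{equation}
It is positive exactly when $S$ is non-empty.

For a $(k-1)$-set $T$, let $S^T$ consist of the members in which $T$
is not all $+$. Let $S^{\pm T}$ consist of those in which $T$ is
neither all $+$ nor all $-$. We call $S$ \emph{symmetric} if it is
invariant under exchanging $+$ and $-$.

\begin{lemma}\label{drop}
If $T$ is uniform and $L=L(S)$, then
\[
\E\big[L-L(S^{\pm T})\big]\le3L^{1/2}\;,\qquad
\E\big[L-L(S^T)\big]\le3L^{1/3}\;.
\]
If $S$ is symmetric, then $L(S^T)=L(S)$ for every $T$.
\end{lemma}

\begin{proof}
Assume $L>0$. For a non-empty family, take the vertices that are never
starred, and put two of them in the same class if their colors agree
in every member. A hyperedge empties the family exactly when it lies
inside one class. Let $q$ be the probability of this event, with $q=0$
for the empty family. The family $S_t$ becomes empty only once, so
$\int_0^\infty\E\,q(S_t)\,dt\le1$.

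The two-sign restriction by $T$ empties a family exactly when $T$ lies
in some class. The one-sign restriction does so exactly when $T$ lies
in one specific class, that of the vertices which are always $+$.

Let $a\ge2k/n$. If $T$ lies in a class of size at least $an$, a random
additional vertex falls in the same class with probability at least
$a/2$. So $T$ lies in such a class with probability at most $2q/a$. It
lies in some smaller class with probability at most $a$, and in a
specific smaller class with probability at most $a^2$.

Apply these bounds to $S_t$ and integrate against $e^{-t/n}dt$. The
two expected decreases are at most $aL+2/a$ and $a^2L+2/a$. Take
$a=L^{-1/2}$ and $a=L^{-1/3}$ respectively. Both are allowed, because
$L\le n$ and $n\ge4k^2$.

If $S$ is symmetric, so is $S_t$. The set $T$ cannot be all $+$ both
in a member and in its flip, so the one-sign restriction never empties
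$S_t$.
\end{proof}

\begin{lemma}\label{vertex}
Let $S$ be symmetric with $L=L(S)>0$, and let $T_1,\dots,T_d$ be
independent uniform $(k-1)$-sets. The probability that every member of
$S$ makes some $T_i$ all $+$ is at most $36\,d^2L^{-7/6}$.
\end{lemma}

\begin{proof}
Define symmetric families by $S^{(0)}=S$ and
$S^{(i)}=(S^{(i-1)})^{\pm T_i}$. Let $I$ be the first index with
$L(S^{(I)})<L/2$. If there is none, then $S^{(d)}$ is non-empty and
the event does not occur. By Lemma~\ref{drop} and Markov's inequality,
$I$ exists with probability at most $6dL^{-1/2}$.

Condition on $I$ and on $T_1,\dots,T_I$, and impose $T_I$ with one
sign only. Since $S^{(I-1)}$ is symmetric, the family
$(S^{(I-1)})^{T_I}$ has lifetime $L(S^{(I-1)})\in[L/2,L]$. Now impose
the remaining sets with one sign. They lower the lifetime by at most
$3dL^{1/3}$ on average, so they empty the family with probability at
most $6dL^{-2/3}$. Multiplying the two bounds proves the lemma.
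\end{proof}

\subsection{Removing the uncolored vertices}

\begin{proof}[Proof of Proposition~\ref{exact}]
Put $n=N-1$. Let hyperedges arrive on $N$ vertices at rate $N/(N-k)$,
so that those avoiding a given vertex arrive at rate one. Let
$\Delta_t$ be the least number of stars in a partial coloring that
respects all hyperedges present at time $t$. It is non-decreasing in
$t$, and vanishes exactly when the hypergraph is bicolorable. Starring
one vertex of each violated hyperedge shows, by (\ref{zero}), that
$\E\Delta_{\alpha N}=o(N)$. Below, $K$ denotes constants that depend
only on $k$ and $\alpha$.

Fix $1\le j\le n$, $0<G\le n$ and $t\le\alpha N$. For a vertex $v$,
let $S_t$ be the family of partial colorings of the other $n$ vertices
that have at most $j-1$ stars and respect the hyperedges avoiding $v$.
This family is symmetric. Write $L_t=L(S_t)$.

Suppose that $\Delta_t=\Delta_{t+G}=j$, and take an optimal partial
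coloring at time $t+G$. Each of its $j$ starred vertices $v$ has two
properties:
\begin{itemize}
\item $S_{t+G}\ne\emptyset$;
\item every member of $S_t$ colors the other $k-1$ vertices of some
hyperedge at $v$, present at time $t$, all $+$. Otherwise giving $v$
the color $+$ would show $\Delta_t\le j-1$.
\end{itemize}
For a fixed $v$, these two events are independent given $S_t$. The
first has probability at most $\min(1,2L_t/G)$, since
$\int_0^Ge^{-t/n}dt\ge G/2$. The degree of $v$ is Poisson with bounded
mean, so Lemma~\ref{vertex} bounds the probability of the second by
$KL_t^{-7/6}$. Summing over $v$,
\begin{equation}\label{count}
j\,\Prob(\Delta_t=\Delta_{t+G}=j)\le KN\,\E\big[H(L_t);L_t>0\big]\;,
\qquad H(\lambda)=\lambda^{-7/6}\min(1,\lambda/G)\;.
\end{equation}

The strong Markov property, applied at the first time that
$L_t\le\lambda$, gives
$\int_0^\infty e^{-t/n}\,\Prob(0<L_t\le\lambda)\,dt\le\lambda$. Hence
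$\int_0^{\alpha N}\Prob(0<L_t\le\lambda)\,dt\le K\lambda$. As $H$ is
decreasing,
\[
\int_0^{\alpha N}\E\big[H(L_t);L_t>0\big]\,dt
\le K\int_0^\infty H(\lambda)\,d\lambda=\tfrac{36}{5}K\,G^{-1/6}\;.
\]
The times at which $\Delta_t=j$ form an interval, and all but a length
$G$ of them also have $\Delta_{t+G}=j$. With $G=(n/j)^{6/7}$,
Eq.~(\ref{count}) therefore yields
\[
\int_0^{\alpha N}\Prob(\Delta_t=j)\,dt
\le G+K\frac Nj\,G^{-1/6}\le K\Big(\frac Nj\Big)^{6/7}\;.
\]
Summing over $1\le j\le\delta N$, for fixed $0<\delta<1$,
\begin{equation}
\int_0^{\alpha N}\Prob(1\le\Delta_t\le\delta N)\,dt
\le KN\delta^{1/7}\;.
\end{equation}

Let $\alpha_1<\alpha$. On $[\alpha_1N,\alpha N]$ the integrand is at
least
\[
\Prob(\Delta_{\alpha_1N}\ge1)-\Prob(\Delta_{\alpha N}>\delta N)\;,
\]
and the last probability tends to zero. Thus
$\limsup_N\Prob(\Delta_{\alpha_1N}\ge1)\le
K\delta^{1/7}/(\alpha-\alpha_1)$ for every $\delta$, and this limit is
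zero. For any $\alpha_0<\alpha_1$, at least $\alpha_0N$ hyperedges have
arrived by time $\alpha_1N$ w.h.p., so the hypergraph of density
$\alpha_0$ is w.h.p.\ bicolorable.
\end{proof}

\section{Conclusions}

We have shown that the threshold for bicoloring random $k$-uniform
hypergraphs lies within a factor $1+\kappa$ of half the $k$-SAT
threshold, for every $k\ge3$. For $k=3$, in both the unsigned and the
signed model, the picture is now the following:
\begin{itemize}
\item for $\alpha\le1.975$ solutions exist w.h.p. This range includes
the dynamical point $\alpha_d\simeq1.915$ of Ref.~\cite{CNRZ};
\item the SAT/UNSAT transition lies between $1.975$ and $2.134$, an
interval that contains the 1RSB value $2.105$;
\item for $\alpha\ge2.134$ there is w.h.p.\ no solution.
\end{itemize}

The proof of Theorem~\ref{main} rests on Panchenko's bound
(\ref{pan}), and the numbers in (\ref{numbers}) also rest on the value
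of $\asat(3)$ from Ref.~\cite{AV}. The argument does not determine
$\alpha_c(3)$, does not decide whether the 1RSB value is exact, and
gives no algorithm.

An inequality of the form (\ref{costineq}), valid for all trials,
cannot take the lower bound beyond
$\asat(3)\log(7/8)/\log(3/4)\simeq1.98$. To go further one would have
to use the self-consistency of the optimal trial inside
Proposition~\ref{cost}, and so exclude the trials that come close to
equality there.

\end{document}
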